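# Exact Transition Path and Interface Sampling of Stochastic Schrödinger Dynamics at Logarithmic Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that rare transitions of a bistable Markovian open quantum system driven by Gaussian noise can be sampled exactly, without a Markov chain in path space. Stochastic Schrödinger trajectories are steered by a force built from the slowest eigenoperator of the Lindblad equation, and the force is switched on at a random time. The statistical weights then depend only on the end points and durations of the steered segments. For stable states that lie inside their basins of attraction, we prove that an independent transition path, or a rate estimate of fixed relative variance, requires a bounded mean number of segments. Each lasts a time $O(\ln 1/\kappa)$, where $\kappa$ is the slow relaxation rate. We also derive an exact relation between $\kappa$ and the interface sampling rate, which shows that the latter can depend on the state boundaries however rare the transitions are.

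## I. Introduction

The lifetime of a metastable open quantum system is set by events that are too infrequent to observe in a direct simulation. For classical systems, transition path sampling (TPS) [1] and transition interface sampling (TIS) [2] give access to both the rate and the mechanism of such events. TPS has been carried over to quantum jump trajectories [3], and Christie, Bolhuis and Limmer [4] formulated both methods for stochastic Schrödinger equations (SSEs). Because the SSE lacks microscopic reversibility, their shooting moves need a ratio of forward and backward path probabilities and can have low acceptance. Pant, Müller, Gera and Raccah [5] recently avoided backward integration by making moves in the noise, which also covers non-Markovian baths. These algorithms all generate a correlated chain of paths from a reactive seed and use windows or interfaces to obtain the rate. None comes with a bound on the cost of an independent path.

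An alternative is to modify the dynamics. Quantum Doob transforms make rare values of time-integrated measurement records typical [6,7]. A transition, however, is defined by the wave function reaching a set, which is a nonlinear condition. Steering with the committor generates transition paths exactly [8], but here the committor solves a boundary value problem on the space of wave functions. Classical schemes use approximate committors [9,10] or generator eigenfunctions [11,12] instead, generally at the price of bias or path-dependent weights. In quantum systems the slow Lindblad eigenoperator [13] is known to give the committor in the limit of infinite time scale separation [14].

Here, we use that eigenoperator to sample the visiting and interface ensembles of Ref. [4] exactly, at finite time scale separation. We build on the observation of Weber and Ernst [15] that a shifted eigenfunction solves a Feynman–Kac problem with an explicit killing rate. Using this rate to choose when steering begins cancels the path-dependent part of the weight. We then prove that steering reaches its target in logarithmic time from every wave function. To our knowledge, this is the first sampler of SSE transition paths that is exact and has a proven cost logarithmic in the rarity of the event.

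Section II introduces the dynamics, the ensembles and the algorithms. Section III gives the bounds on their cost and discusses the consequences for quantum Brownian motion. We close with a summary, and the appendices contain the proofs.

## II. Theoretical background

### A. Stochastic Schrödinger dynamics and its slow mode

We work in a Hilbert space of finite dimension, such as the truncated Fock basis of Ref. [4]. With $\hat c=\hat L/\sqrt\hbar$ the scaled Lindblad operator, the SSE is

$$
|d\psi\rangle=\Big(-\tfrac{i}{\hbar}\hat H-\tfrac12\hat c^\dagger\hat c+\langle\hat c^\dagger\rangle\hat c-\tfrac12|\langle\hat c\rangle|^2\Big)|\psi\rangle\,dt+\big(\hat c-\langle\hat c\rangle\big)|\psi\rangle\,d\xi , \tag{1}
$$

where $\xi$ is a real Wiener process. Angular brackets denote quantum expectation values, and $\mathbb E$ denotes an average over trajectories. Quantum Brownian motion at thermal energy $\Theta$ corresponds to

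$$
\hat H=\frac{\hat P^2}{2m}+V(\hat X)+\frac\gamma2\{\hat X,\hat P\},\qquad
\hat c=\frac{2\sqrt{\gamma m\Theta}}{\hbar}\hat X+i\sqrt{\frac{\gamma}{4m\Theta}}\,\hat P . \tag{2}
$$

For Hermitian $\hat O$, Itô's formula gives

$$
d\langle\hat O\rangle=\langle\mathcal L^\dagger\hat O\rangle\,dt+\sigma_O\,d\xi,\qquad
\sigma_O=2\,\mathrm{Re}\big\langle(\hat O-\langle\hat O\rangle)\hat c\big\rangle . \tag{3}
$$

Here $\mathcal L^\dagger\hat O=\frac i\hbar[\hat H,\hat O]+\hat c^\dagger\hat O\hat c-\frac12\{\hat c^\dagger\hat c,\hat O\}$, and $|\sigma_O|\le2\|\hat O\|\|\hat c\|$.

The measurement record is $dY=\langle\hat Z\rangle dt+d\xi$, with $\hat Z=\hat c+\hat c^\dagger$. We use its standard linear representation [16]. Let $\hat K_0=1$ and $d\hat K=(-\frac i\hbar\hat H-\frac12\hat c^\dagger\hat c)\hat K\,dt+\hat c\hat K\,dY$. Then $\psi_t\propto\hat K_t\psi_0$, and the law of $Y$ on $[0,t]$ has density $\|\hat K_t\psi_0\|^2$ relative to Wiener measure.

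Suppose that $\mathcal L^\dagger$ has a real eigenvalue $-\kappa<0$. We shift and scale a Hermitian eigenoperator so that its extreme eigenvalues are 0 and 1, and call the result $\hat Q$ [13]. It satisfies

$$
\mathcal L^\dagger\hat Q=-\kappa(\hat Q-p_B),\qquad p_B=\mathrm{Tr}\,\hat\rho_{\rm st}\hat Q , \tag{4}
$$

where $\hat\rho_{\rm st}$ is the stationary density matrix. We write $q=\langle\hat Q\rangle$, $p_A=1-p_B$ and $p=\min(p_A,p_B)$, and assume $p>0$. Finding $\hat Q$ means computing one further eigenvector of the superoperator whose null vector is already required in Ref. [4].

### B. Path and interface ensembles

Let $A$ and $B$ be disjoint closed sets of pure states. For path sampling, fix $\psi_0\in A$ and a horizon $t$, and let $T$ be the first time at which the trajectory reaches $B$. The *visiting ensemble* is the law of the trajectory given $T\le t$. Only the part before $T$ needs special treatment, since the remainder follows Eq. (1). The usual correlation function is $\mathbb P(T\le t)$ times the fraction of visiting paths that are in $B$ at time $t$.

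For interface sampling, consider a stationary trajectory that has visited $A\cup B$. Let $\chi_t=1$ if the set visited most recently is $A$, and $\chi_t=0$ otherwise. Each jump of $\chi$ ends a *transition path*, which begins at the last visit to the other set. Let $\nu$ be the mean number of $A\to B$ transition paths per unit time. It is finite because the sets are a positive distance apart and Eq. (1) has bounded coefficients. The law $\mathbb P_{AB}$ of these paths is the *interface ensemble*. The rate that TIS obtains from a flux and a product of crossing probabilities is [2]

$$
k=\nu/\mathbb E\chi . \tag{5}
$$

### C. Steered quantum dynamics

Fix $\eta>0$. For a target $D\in\{A,B\}$, define

$$
g_B=q+\eta,\quad g_A=1-q+\eta,\quad u_B=\frac{\sigma_Q}{g_B},\quad u_A=-\frac{\sigma_Q}{g_A},\quad \alpha_D=\kappa(p_D+\eta).
$$

Equations (3) and (4) give

$$
dg_D=(\alpha_D-\kappa g_D)\,dt+g_Du_D\,d\xi . \tag{6}
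$$

A *leg* with target $D$ is a solution of Eq. (1) with

$$
d\xi=u_D(\psi)\,dt+dw, \tag{7}
$$

where $w$ is a Wiener process, stopped when it reaches $D$. The force costs one extra multiplication by $\hat Q$ per time step.

**Algorithm 1: path shot.**

1. Set $\mathcal N=g_B(\psi_0)+\alpha_Bt$. With probability $g_B(\psi_0)/\mathcal N$ set $s=0$. Otherwise draw $s$ uniformly from $[0,t]$.
2. Integrate Eq. (1) up to time $s$ and continue with a leg with target $B$. Stop at the first visit $T$ to $B$, or at time $t$.
3. Assign the weight $W=\mathcal N e^{-\kappa(T-s)}/g_B(\psi_T)$ if $s<T\le t$, and $W=0$ otherwise.

**Algorithm 2: interface shot.**

1. Take a stationary trajectory at time 0, together with its history since the last visit to $A\cup B$. Set $D_1=B$ if $\chi_0=1$, and $D_1=A$ otherwise.
2. Continue with legs whose targets $D_1,D_2,\dots$ alternate. Let $T_n$ be the end of leg $n$, and let $\Psi_n$ be the transition path ending at $T_n$.
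3. Assign the weights

$$
W_1=\frac{\alpha_{D_1}e^{-\kappa T_1}}{g_{D_1}(\psi_{T_1})},\qquad
W_n=W_{n-1}\,e^{-\kappa(T_n-T_{n-1})}\,\frac{g_{D_n}(\psi_{T_{n-1}})}{g_{D_n}(\psi_{T_n})}. \tag{8}
$$

A leg that never ends has weight zero. The legs with $n\ge2$ account for rapid recrossings. We denote averages over the two algorithms by $\mathbb E_1$ and $\mathbb E_2$.

**Theorem 1 (exactness).** *Let $\eta>0$. For any nonnegative function $F$ of the trajectory up to $T$, and any nonnegative function $f$ of a transition path,*

$$
\mathbb E[F;\,T\le t]=\mathbb E_1[WF],\qquad
\nu\,\mathbb E_{AB}[f]=\mathbb E_2\sum_{n:\,D_n=B}W_nf(\Psi_n). \tag{9}
$$

*The second identity also holds with $A$ and $B$ exchanged.*

The proof, in Appendix A, uses neither reversibility nor metastability.

The weights can be removed when the stable states lie inside their basins. We call $A$ and $B$ *committed at level* $\theta\le1/3$ if $q\le\theta$ on $A$ and $q\ge1-\theta$ on $B$. In that case $W\le\mathcal N/(1-\theta+\eta)$, and we accept a path shot with probability $(1-\theta+\eta)W/\mathcal N$.

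For interface shots, set

$$
\varrho=\frac{\theta+\eta}{1-\theta+\eta},\qquad \pi_n=(1-\varrho)\varrho^{\,n-1},\qquad
\omega_{\max}=\frac{\max(\alpha_A,\alpha_B)}{1-2\theta}.
$$

Every leg after the first multiplies the weight by at most $\varrho$, so $W_n/\pi_n\le\omega_{\max}$. We draw $n$ with probability $\pi_n$, run $n$ legs, and set $\omega=W_n/\pi_n$. If $D_n=B$, we accept $\Psi_n$ with probability $\omega/\omega_{\max}$.

By Theorem 1, accepted paths follow the visiting and interface ensembles exactly. Independent shots give independent paths. Moreover, $W$ and $\omega/2$ are unbiased estimators of $\mathbb P(T\le t)$ and $\nu$.

## III. Results and Discussion

To bound the cost we make three assumptions, which concern only finite matrices and the choice of $A$ and $B$.

**(i) One slow mode.** The eigenvalues $0$ and $-\kappa$ are simple. Write the spectral projection of a Hermitian $\hat O$ onto these two modes as $o_A(1-\hat Q)+o_B\hat Q$. There are constants $C_r\ge1$ and $t_r$ such that, for all $\hat O$ and $t\ge0$,

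$$
\big\|e^{t\mathcal L^\dagger}\big(\hat O-o_A(1-\hat Q)-o_B\hat Q\big)\big\|\le C_re^{-t/t_r}\|\hat O\|. \tag{10}
$$

This is the usual description of two-phase metastability [13]. The numbers $o_A$ and $o_B$ are the values of $\hat O$ in the two phases.

**(ii) Distinguishable phases.** The order parameter $\hat X$ and the signal $\hat Z$ satisfy $x_A\ne x_B$ and $z_A\ne z_B$. Define $\hat X'=(\hat X-x_A)/(x_B-x_A)$, and $\hat Z'$ likewise. For some $\beta\in(0,1/2)$, the set $A$ contains every state with $\max(q,\langle\hat X'\rangle)\le\beta$, and $B$ contains every state with $\min(q,\langle\hat X'\rangle)\ge1-\beta$.

**(iii) Separated time scales.** Define

$$
R=\max\{1,\|\hat X'\|,\|1-\hat X'\|,\|\hat Z'\|\},\qquad \delta=\frac{\beta^2}{5R},\qquad v=2C_rRt_r\|\hat c\|+\frac1{|z_B-z_A|},
$$

$$
t_0=\max\Big\{\frac{4C_rRt_r}{\delta},\frac{8v^2}{\delta^2}\Big\},\qquad
\tau=t_0\max\Big\{1,\ln\frac1{\kappa t_0}\Big\},\qquad
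t_*=\frac{60\,\tau}{\delta p}. \tag{11}
$$

We require $\epsilon:=\kappa t_*\le1/20$, and from now on we take $\eta=p\epsilon/2$.

The time $t_*$ is polynomial in the fast time scales and operator norms. The slow rate enters it only through the logarithm.

**Theorem 2 (cost).** *Assume (i)–(iii).*

*(a) From every initial state, the duration $T$ of a leg satisfies*

$$
\mathbb P(T>nt_*)\le2^{-n},\qquad \mathbb E\,T\le2t_*,\qquad \mathbb E\int_0^Tu_D^2\,dt\le2\ln(1+1/\eta)+4\epsilon .
$$

*Suppose also that $A$ and $B$ are committed at level $\theta\le1/3$.*

*(b) For every $\psi_0\in A$, a path shot is accepted with probability*

$$
a_1\ge(1-\theta)\big(1-2t_*/t-3\kappa t\big). \tag{12}
$$

*The relative variance of $W$ is at most $1/a_1-1$.*

*(c) An interface shot is accepted with probability*

$$
a_2\ge(1-2\theta)(1-\epsilon)\,p . \tag{13}
$$

*One exact sample of $\mathbb P_{AB}$ takes on average at most $6.5/p$ legs, with total duration at most $13t_*/p$. The relative variance of $\omega/2$ is at most $1/(2a_2)-1$.*

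In a symmetric double well $p=1/2$. An exact transition path then takes at most 13 legs on average, whatever the barrier height. The relative variance of a single-shot estimate of $\nu$ is $O(\theta+\epsilon)$.

For comparison, direct simulation takes a time of order $1/\kappa$ per path. TIS with crossing probabilities of 0.4, as in Ref. [4], uses $M\propto\ln(1/\kappa)$ interfaces. Even if its paths were independent, $n$ paths per interface would leave a relative variance of at least $1.5M/n$. The total number of paths would therefore grow as $M^2$, whereas the number of legs in Theorem 2 does not grow at all.

The next result does not require committed sets. Let $\bar q_B$ be the mean of $q$ at the end of an $A\to B$ transition path, and $\bar q_A$ its mean at the end of a $B\to A$ path. Put $\Delta=\bar q_B-\bar q_A\le1$.

**Theorem 3 (rate and unweighted shots).** *Assume (i)–(iii). The interface sampling rate obeys*

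$$
k\,\Delta=\kappa\big(p_B-\mathbb E[q\mid\chi=1]\big). \tag{14}
$$

*If $\Delta\ge1/3$, then*

$$
\Big(1-\frac\epsilon9\Big)\frac{\kappa p_B}{\Delta}\le k\le\frac{\kappa p_B}{\Delta}. \tag{15}
$$

*Furthermore, given $\chi_0=1$, the first leg of Algorithm 2 produces a transition path with probability one. Without any weighting or rejection, its law is within total variation distance $1-\Delta+2\epsilon$ of $\mathbb P_{AB}$.*

The quantity $\kappa p_B$ is the rate of population transfer in the Lindblad equation. Equation (15) says that TIS exceeds it by the factor $1/\Delta$. Whenever TIS reproduces the population transfer rate, $\Delta$ is close to one, and every unweighted shot is already close to an exact sample.

A monitored two-level system shows that the assumptions can be met with $\epsilon\to0$, and that the factor $1/\Delta$ does not disappear in that limit. With Pauli matrices $\hat s_j$, take $\hat H=\hbar\Omega\hat s_x/2$, $\hat c=\sqrt{\Gamma/2}\,\hat s_z$ and $\hat X=x_0\hat s_z$. Then

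$$
\mathcal L^\dagger\hat s_x=-\Gamma\hat s_x,\qquad
\mathcal L^\dagger\hat s_y=-\Gamma\hat s_y-\Omega\hat s_z,\qquad
\mathcal L^\dagger\hat s_z=\Omega\hat s_y .
$$

As $\Omega\to0$ at fixed $\Gamma$, we have $\kappa\simeq\Omega^2/\Gamma$ and $\hat Q\to(1+\hat s_z)/2$. The other nonzero eigenvalues tend to $-\Gamma$ and the eigenoperators tend to the Pauli basis, so $t_0$ stays bounded. Let $A=\{\langle\hat X\rangle\le-b\}$ and $B=\{\langle\hat X\rangle\ge b\}$, with $x_0/3<b<x_0$. Trajectories are continuous, so $\Delta\to b/x_0$ and

$$
\frac{k}{\kappa/2}\to\frac{x_0}{b}. \tag{16}
$$

The excess crossings are the quantum spikes of Tilloy, Bauer and Bernard [17]. Equation (15) accounts for such crossings in any system that satisfies (i)–(iii).

For the Brownian particle of Eq. (2), $\hat Z$ is proportional to $\hat X$, so the two distinguishability conditions coincide. Threshold states $\{\langle\hat X\rangle\le a\}$ and $\{\langle\hat X\rangle\ge b\}$ with $x_A<a<b<x_B$ satisfy (ii) for small enough $\beta$. Given (i) and (iii), Theorems 1, 2(a) and 3 apply to them unchanged. They need not be committed, because a wave packet beyond $b$ may have enough momentum to return. Intersecting them with $\{q\le\theta\}$ and $\{q\ge1-\theta\}$ removes such states and preserves (ii) when $\beta\le\theta$.

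Two consequences follow for the anti-Zeno mechanism proposed in Ref. [4]. First, the term $\int\sigma_X\,d\xi$ in Eq. (3) is the displacement caused directly by the measurement, and Eq. (9) gives its distribution over transition paths without a Gaussian approximation. Second, Eq. (15) separates a faster transfer of population from an enhancement caused by the choice of boundaries. We have performed no numerical calculations. In particular, we have not checked (i) and (iii) for the parameters of Ref. [4], and the constants in Eq. (11) are conservative. Exactness does not depend on these assumptions or on the value of $\eta$.

The method has three further limitations.

1. It requires a Markovian generator and its slow eigenoperator, so it does not replace Ref. [5] for non-Markovian baths or very large Hilbert spaces. Appendix A shows that an approximate $\hat Q$ still gives exact weights.
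2. Exactness refers to the continuous-time SSE, and cost is measured in simulated time. We do not analyse discretisation error.
3. Algorithm 2, like the flux stage of TIS, takes stationary trajectory segments as input. Their preparation is not included in Theorem 2(c), although Appendix C gives a way to prepare them and monitor the error. Algorithm 1 needs no such input.

## IV. Summary

We have constructed exact samplers for the visiting and interface ensembles of a stochastic Schrödinger equation. They need no seed path, backward integration or interfaces. For bistable systems with committed stable states, their acceptance probabilities and relative variances stay bounded away from zero and infinity, respectively, as transitions become rare. The simulated time per independent path grows only logarithmically.

The same eigenoperator relates the interface sampling rate to the Lindblad relaxation rate, and identifies when the two differ. The cost bound rests on the linearity of quantum measurement, which reduces a worst case over all wave functions to a check on two states. Extending it to several metastable phases is a natural next step.

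## References

1. P. G. Bolhuis, D. Chandler, C. Dellago and P. L. Geissler, Annu. Rev. Phys. Chem. **53**, 291 (2002).
2. T. S. van Erp, D. Moroni and P. G. Bolhuis, J. Chem. Phys. **118**, 7762 (2003).
3. A. J. Schile and D. T. Limmer, J. Chem. Phys. **149**, 214109 (2018).
4. R. Christie, P. G. Bolhuis and D. T. Limmer, "Transition path and interface sampling of stochastic Schrödinger dynamics," arXiv:2411.00490.
5. R. Pant, K. Müller, T. Gera and D. I. G. B. Raccah, "Transition path sampling for rare events in non-Markovian open quantum systems," arXiv:2611.34883.
6. F. Carollo, J. P. Garrahan, I. Lesanovsky and C. Pérez-Espigares, Phys. Rev. A **98**, 010103 (2018).
7. F. Carollo, J. P. Garrahan and R. L. Jack, "Large deviations at level 2.5 for Markovian open quantum systems," arXiv:2101.04138.
8. J. Lu and J. Nolen, Probab. Theory Relat. Fields **161**, 195 (2015).
9. J. Yuan, A. Shah, C. Bentz and M. Cameron, "Optimal control for sampling the transition path process and estimating rates," arXiv:2305.17112.
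10. G. Earle and B. Van Koten, "Relative entropy methods for the approximation of reactive trajectories," arXiv:2502.04605.
11. B. Zhang, T. Sahai and Y. Marzouk, "A Koopman framework for rare event simulation in stochastic differential equations," arXiv:2101.07330.
12. A. Sikorski, E. Ribera Borrell and M. Weber, J. Math. Phys. **65**, 013502 (2024).
13. K. Macieszczak, M. Guţă, I. Lesanovsky and J. P. Garrahan, Phys. Rev. Lett. **116**, 240404 (2016).
14. C. A. Brown, K. Macieszczak and R. L. Jack, "Unravelling metastable Markovian open quantum systems," arXiv:2308.14107.
15. M. Weber and N. Ernst, "A fuzzy-set theoretical framework for computing exit rates of rare events in potential-driven diffusion processes," arXiv:1708.00679.
16. A. Barchielli and M. Gregoratti, *Quantum Trajectories and Measurements in Continuous Time* (Springer, 2009).
17. A. Tilloy, M. Bauer and D. Bernard, Phys. Rev. A **92**, 052111 (2015).
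18. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion* (Springer, 1999).
19. F. Baccelli and P. Brémaud, *Elements of Queueing Theory* (Springer, 2003).
20. T. Benoist, M. Fraas, Y. Pautrat and C. Pellegrini, Ann. Henri Poincaré **22**, 347 (2021).

## Appendix A: Path probability of steered trajectories

Fix a target $D$, drop its subscript, and define the rate $r=\alpha/g$. Up to the shift by $\eta$ and an additive constant, this is the killing rate of Ref. [15]. From Eq. (6),

$$
d\ln g=(r-\kappa-\tfrac12u^2)\,dt+u\,d\xi , \tag{A1}
$$

and therefore

$$
\exp\Big(\int_0^tu\,d\xi-\tfrac12\int_0^tu^2\,ds\Big)=\frac{g(\psi_t)}{g(\psi_0)}\exp\Big(\kappa t-\int_0^tr\,ds\Big). \tag{A2}
$$

Since $g\ge\eta$, the force $u$ is smooth and bounded. By Girsanov's theorem [18], Eq. (A2) is the density of the steered law $\mathbb P^D$ with respect to the original one. For a stopping time $T$ and any $F\ge0$ determined by the trajectory up to $T$, it follows that

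$$
\mathbb E\big[Fe^{-\int_0^Tr};\,T<\infty\big]=g(\psi_0)\,\mathbb E^D\Big[F\,\frac{e^{-\kappa T}}{g(\psi_T)};\,T<\infty\Big]. \tag{A3}
$$

**Visiting ensemble.** Take $D=B$. Along every trajectory with $T<\infty$,

$$
1=e^{-\int_0^Tr}+\int_0^Tr_s\,e^{-\int_s^Tr}\,ds .
$$

Multiply by $F\,\mathbf 1\{T\le t\}$ and average. Apply Eq. (A3) to the first term. Apply it to the second term conditionally on the trajectory up to $s$. The prefactor there is $r_sg(\psi_s)=\alpha_B$, which does not depend on the state. Writing $\mathbb E^{(s)}$ for steering that begins at time $s$, we find

$$
\mathbb E[F;T\le t]=g_B(\psi_0)\,\mathbb E^{(0)}\Big[\frac{Fe^{-\kappa T}}{g_B(\psi_T)};T\le t\Big]+\alpha_B\int_0^t\mathbb E^{(s)}\Big[\frac{Fe^{-\kappa(T-s)}}{g_B(\psi_T)};s<T\le t\Big]ds .
$$

The right side is $\mathbb E_1[WF]$.

**Interface ensemble.** Along the stationary trajectory, let $r_s$ be the rate for target $B$ when $\chi_s=1$, and for target $A$ otherwise. Since $r_s\ge\kappa\eta/(1+\eta)$, every time $T$ satisfies

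$$
\int_{-\infty}^Tr_s\,e^{-\int_s^Tr}\,ds=1 . \tag{A4}
$$

We now use the exchange argument of Palm calculus [19]. For integers $i$ and $j$, define

$$
G_{ij}=\mathbb E\int_i^{i+1}ds\;r_s\sum_{T\in[j,j+1),\;T>s}e^{-\int_s^Tr}f(\Psi_T),
$$

where the sum runs over the end times $T$ of $A\to B$ transition paths $\Psi_T$. Equation (A4) gives $\sum_iG_{i0}=\nu\,\mathbb E_{AB}[f]$. Stationarity gives $G_{i0}=G_{0,-i}$. All terms are nonnegative, so we may sum over $i$ and use stationarity in $s$ to obtain

$$
\nu\,\mathbb E_{AB}[f]=\mathbb E\Big[r_0\sum_{n:\,D_n=B}e^{-\int_0^{T_n}r}f(\Psi_n)\Big].
$$

Here $T_n$ is the $n$th jump of $\chi$ after time 0, and $D_n$ is the set entered at that time. Apply the strong Markov property and Eq. (A3) on each interval between jumps. Each interval becomes a leg and contributes $e^{-\kappa\times\text{duration}}$ times the ratio of $g$ at its start and end. On the first leg, $r_0g(\psi_0)=\alpha_{D_1}$. The product is $W_n$, which proves Theorem 1. ∎

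If $0\le\hat Q\le1$ satisfies Eq. (4) only up to a residual $\hat J$ on the right side, the drift in Eq. (6) gains the term $\pm\langle\hat J\rangle$, with the upper sign for $D=B$. The same proof shows that Eq. (9) stays exact when each leg carries the extra factor $\exp(\pm\int\langle\hat J\rangle/g_D\,dt)$.

## Appendix B: Duration of a steered leg

The definitions in Eq. (11) imply

$$
\delta\le\tfrac1{20},\qquad \eta=\frac{30\kappa\tau}{\delta},\qquad 2\kappa\tau\le\frac{\epsilon}{1200},\qquad C_re^{-\tau/t_r}\le e^{-\tau/t_0}\le\kappa\tau . \tag{B1}
$$

The last chain uses $t_0\ge80C_rt_r$ and $\tau\ge t_0$.

In the two lemmas below the trajectory is unsteered. Let $\bar q$ and $\bar x$ be the time averages of $q$ and $\langle\hat X'\rangle$ over $[\tau,2\tau]$, and define the rescaled signal

$$
y=\frac{(Y_{2\tau}-Y_\tau)/\tau-z_A}{z_B-z_A}.
$$

Let $\mathcal G$ be the event that $|\bar x-\bar q|\le\delta$ and $|y-\bar q|\le\delta$.

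**Lemma 1.** *From every initial state, $\mathbb P(\mathcal G^c)\le4\kappa\tau$.*

*Proof.* The slow part of $\hat X'$ is $\hat Q$. By Eq. (10), the operator $\hat U=\int_0^\infty e^{t\mathcal L^\dagger}(\hat X'-\hat Q)\,dt$ has norm at most $C_rRt_r$, and $\mathcal L^\dagger\hat U=\hat Q-\hat X'$. Equation (3) then gives

$$
\tau(\bar x-\bar q)=\langle\hat U\rangle_\tau-\langle\hat U\rangle_{2\tau}+\int_\tau^{2\tau}\sigma_U\,d\xi .
$$

The same formula holds for $\tau(y-\bar q)$, with $\hat U$ built from $\hat Z'$ and with $1/(z_B-z_A)$ added to the integrand.

In both cases the boundary terms are at most $2C_rRt_r\le\delta\tau/2$ in magnitude, and the integrand is bounded by $v$. By the exponential martingale inequality [18], each stochastic integral exceeds $\delta\tau/2$ in magnitude with probability at most $2e^{-\delta^2\tau/8v^2}\le2e^{-\tau/t_0}\le2\kappa\tau$. ∎

**Lemma 2.** *From every initial state,*

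$$
\mathbb E\big[q_{2\tau};\ B\text{ is not visited during }[\tau,2\tau]\big]\le\eta/10 .
$$

*The same bound holds with $1-q$ and $A$ in place of $q$ and $B$.*

*Proof.* We first show that if $\mathcal G$ holds and $y\ge1-2\delta$, then $B$ is visited. On this event $\bar q\ge1-3\delta$ and $\bar x\ge1-4\delta$. Hence $q<1-\beta$ for at most a fraction $3\delta/\beta$ of the window. If $B$ were not visited, assumption (ii) would give $\langle\hat X'\rangle<1-\beta$ during the rest of the window, so that

$$
\bar x\le1-\beta+3R\delta/\beta=1-2\beta/5 .
$$

This contradicts $\bar x\ge1-4\delta$, because $4\delta\le4\beta^2/5<2\beta/5$.

By Lemma 1, the expectation in question is therefore at most $4\kappa\tau+\Phi(\psi_0)$, where

$$
\Phi(\psi_0)=\mathbb E\big[q_{2\tau};\ y<1-2\delta\big].
$$

The event in $\Phi$ depends only on the record in $[\tau,2\tau]$. Let $\hat E$ be the Wiener average of $\hat K_\tau^\dagger\hat Q\hat K_\tau$ over this event, shifted to the window $[0,\tau]$. Then $0\le\hat E\le1$, and the linear representation together with the Markov property gives

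$$
\Phi(\psi_0)=\langle\psi_0|e^{\tau\mathcal L^\dagger}\hat E|\psi_0\rangle .
$$

By Eqs. (4), (10) and (B1), $\Phi$ differs from an affine function of $q(\psi_0)$ by at most $\kappa\tau$. Let $\phi_0$ and $\phi_1$ be eigenvectors of $\hat Q$ with eigenvalues 0 and 1. An affine function on $[0,1]$ is largest at an end point, so

$$
\Phi(\psi_0)\le\max\{\Phi(\phi_0),\Phi(\phi_1)\}+2\kappa\tau .
$$

Starting from $\phi_0$, Eq. (4) gives $\mathbb Eq_{2\tau}\le2\kappa\tau$, so $\Phi(\phi_0)\le2\kappa\tau$.

Starting from $\phi_1$, it gives $\mathbb E(1-\bar q)\le2\kappa\tau$. The event $y<1-2\delta$ requires either $1-\bar q>\delta$ or the failure of $\mathcal G$. Markov's inequality and Lemma 1 give $\Phi(\phi_1)\le2\kappa\tau/\delta+4\kappa\tau$.

The total is at most $(2/\delta+10)\kappa\tau\le3\kappa\tau/\delta=\eta/10$. For $A$, replace $\hat Q$, $\hat X'$ and $y$ by $1-\hat Q$, $1-\hat X'$ and $1-y$. ∎

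Adding the two bounds shows that an unsteered trajectory avoids $A\cup B$ for a time $2\tau$ with probability at most $\eta/5$, from any state. Thus $\chi$ is defined almost surely, and the history needed in Algorithm 2 is short.

**Proof of Theorem 2(a).** Take $D=B$; the other case is symmetric. Write $g_0=g(\psi_0)\ge\eta$. By Eq. (A2),

$$
\mathbb P^B(T>t_*)=\frac{e^{\epsilon}}{g_0}\,\mathbb E\Big[(q_{t_*}+\eta)\,e^{-\int_0^{t_*}r};\,T>t_*\Big].
$$

Lemma 2, applied at time $t_*-2\tau$, bounds the part of the expectation containing $q_{t_*}$ by $\eta/10$.

For the other part, let $\bar g$ be the average of $g$ over $[0,t_*]$. Jensen's inequality gives $\int_0^{t_*}r\ge\alpha t_*/\bar g$, and Eq. (6) gives $\mathbb E\bar g\le g_0+\alpha t_*/2$. Using $e^{-x}\le1/(ex)$ and $\alpha t_*\ge p\epsilon=2\eta$, we obtain

$$
\frac\eta{g_0}\,\mathbb E\,e^{-\int_0^{t_*}r}\le\frac{\eta}{e\alpha t_*}+\frac{\eta}{2eg_0}\le\frac1e .
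$$

Therefore

$$
\mathbb P^B(T>t_*)\le e^{1/20}\Big(\frac1{10}+\frac1e\Big)<\frac12
$$

from every initial state. The Markov property gives the geometric tail, and hence $\mathbb ET\le2t_*$.

Under the steered law, Eq. (A1) reads $d\ln g=(r-\kappa+\frac12u^2)\,dt+u\,dw$. We integrate up to $T$ and average. Since $r\ge0$ and $\eta\le g\le1+\eta$, this gives $\frac12\mathbb E\int_0^Tu^2\,dt\le\ln(1+1/\eta)+2\epsilon$. ∎

## Appendix C: Rate constants and acceptance probabilities

**Proof of Theorem 3.** Along the stationary trajectory, $d(q\chi)=\chi\,dq+q\,d\chi$ has mean zero. Upward and downward jumps of $\chi$ alternate, so each occurs with frequency $\nu$. Hence

$$
\nu\Delta=\kappa\,\mathbb E[\chi(p_B-q)] . \tag{C1}
$$

Once $\nu>0$ is established below, both values of $\chi$ have positive probability, and division by $\mathbb E\chi$ gives Eq. (14).

Define $e_A=\mathbb E[q\chi]$ and $e_B=\mathbb E[(1-q)(1-\chi)]$. If $\chi_0=1$, then either $B$ was not visited during $[-2\tau,0]$, or a $B\to A$ transition ended in that interval. Lemma 2 and its counterpart for $A$ give

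$$
e_A,\,e_B\le\eta/10+2\tau\nu . \tag{C2}
$$

Since $\mathbb Eq=p_B$, we have $\mathbb E\chi=p_A+e_A-e_B$. Equation (C1) becomes

$$
\nu\Delta=\kappa\,(p_Ap_B-p_Ae_A-p_Be_B). \tag{C3}
$$

Insert Eq. (C2) and use $\Delta\le1$, Eq. (B1) and $\eta/10\le p_Ap_B\,\epsilon/10$. The result is

$$
\nu\ge\kappa p_Ap_B\,\frac{1-\epsilon/10}{1+\epsilon/1200}\ge\Big(1-\frac\epsilon9\Big)\kappa p_Ap_B . \tag{C4}
$$

If $\Delta\ge1/3$, Eq. (C3) gives $\nu\le3\kappa p$. Equation (C2) then yields $e_A,e_B\le p\epsilon(\frac1{20}+\frac1{400})\le p\epsilon/19$. Since $p\le2p_Ap_B$,

$$
0\le\mathbb E[q\mid\chi=1]\le\frac{p\epsilon/19}{p_A(1-\epsilon/19)}\le\frac{p_B\,\epsilon}{9},
$$

which proves Eq. (15).

For the last claim we may assume $\Delta>0$. The first leg ends almost surely by Theorem 2(a). When $\chi_0=1$, Eq. (8) gives $W_1\ge\kappa p_Be^{-\kappa T_1}$. Keeping only this term in Eq. (9) and using Eq. (14), we find

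$$
\mathbb E_{AB}[f]\ge\frac{\kappa p_B}{k}\,\mathbb E_2\big[e^{-\kappa T_1}f(\Psi_1)\mid\chi_0=1\big]\ge\Delta\,\mathbb E_2\big[e^{-\kappa T_1}f(\Psi_1)\mid\chi_0=1\big].
$$

The right side defines a measure on paths that lies below both $\mathbb P_{AB}$ and the law of $\Psi_1$. By Theorem 2(a), its mass is at least $\Delta(1-2\epsilon)$. The total variation distance is therefore at most $1-\Delta+2\epsilon$. ∎

**Proof of Theorem 2(b).** Since $g_B\le1+\eta$, a shot with $s<T\le t$ is accepted with probability at least $(1-\theta)e^{-\kappa t}$. It remains to bound the two ways in which this event can fail.

The event $T\le s$ requires that $s$ was drawn uniformly and that the unsteered trajectory reached $B$ by time $t$. Theorem 1 gives $\mathbb P(T\le t)\le\mathcal N/(1-\theta+\eta)$ for the unsteered trajectory. The event thus has probability at most

$$
\frac{\alpha_Bt}{\mathcal N}\cdot\frac{\mathcal N}{1-\theta+\eta}\le\frac32\,\kappa t .
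$$

The event $T>t$ requires a leg longer than $t-s$. For $s=0$, Markov's inequality bounds its probability by $2t_*/t$. For uniform $s$, part (a) gives the same bound, $t^{-1}\int_0^\infty2^{-\lfloor t'/t_*\rfloor}dt'=2t_*/t$. Combining these estimates gives Eq. (12).

Finally, a variable $W\in[0,W_{\max}]$ satisfies $\mathbb EW^2\le W_{\max}\mathbb EW$. Its relative variance is at most $W_{\max}/\mathbb EW-1$, which here equals $1/a_1-1$. ∎

**Proof of Theorem 2(c).** Theorem 1 gives $a_2=\nu/\omega_{\max}$ and $\mathbb E\omega=2\nu$. Since $\max(\alpha_A,\alpha_B)\le\kappa(1-p)(1+\epsilon/2)$, Eq. (C4) yields

$$
a_2\ge(1-2\theta)\,p\,\frac{1-\epsilon/9}{1+\epsilon/2}\ge(1-2\theta)(1-\epsilon)\,p .
$$

The variance bound follows as in part (b).

A shot contains on average $1/(1-\varrho)=(1-\theta+\eta)/(1-2\theta)$ legs. By Wald's identity, the mean number of legs per accepted path is at most

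$$
\frac{1-\theta+\eta}{(1-2\theta)^2(1-\epsilon)\,p}<\frac{6.5}{p},
$$

where we used $\theta\le1/3$, $\epsilon\le1/20$ and $\eta\le1/80$. Each leg has conditional mean duration at most $2t_*$, which gives the bound on the total time. ∎

**Stationary input.** Draw an eigenvector of $\hat\rho_{\rm st}$ with probability equal to its eigenvalue, and integrate Eq. (1). The law of the record depends only on the mean initial state, so it is exactly stationary. In particular, the two phases are correctly populated without any barrier crossing.

Given the record, this trajectory and a stationary one have the same mean state, $\hat\rho_t^Y\propto\hat K_t\hat\rho_{\rm st}\hat K_t^\dagger$, as in the filtering argument of Ref. [20]. Couple the two trajectories so that they share the record and are otherwise independent. Their mean infidelity at time $t$ is then $\mathbb E[1-\mathrm{Tr}(\hat\rho_t^Y)^2]$, which can be evaluated during the run.
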